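\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\title{On Tensor Powers of Natural Modules for Groups of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent A theorem of Craven states that the natural module for most finite groups of Lie type is non-algebraic. We give a short proof, by hand, from a single criterion in linear algebra. It covers every family in the theorem except the small Ree groups, where the statement needs correcting: we show that the natural module for ${}^2G_2(3)$ is algebraic. The groups ${}^2G_2(q)$ with $q\geq 27$ are left open.

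\section{Introduction}

Let $G$ be a finite group and $k$ a field of characteristic $p$. Following Alperin \cite{alperin}, we call a $kG$-module \emph{algebraic} if its class in the Green ring is a root of a non-zero integer polynomial. The natural module for $\SL_2(q)$ is algebraic, by work of Alperin and Kov\'acs (see \cite[Section 3]{craven}), and the main theorem of \cite{craven} says that this is unusual among groups of Lie type in defining characteristic. Our purpose is to give an elementary proof of the following form of that theorem.

\begin{thma}\label{thm:main}
Let $q$ be a prime power, and let $G$ be one of the following groups:
\begin{enumerate}
\item[(i)] $\SL_n(q)$, $\Sp_{2n}(q)$ or $\Omega_{2n+1}(q)$ with $n\geq 3$; $\Omega^\pm_{2n}(q)$ with $n\geq 4$; $\SU_n(q)$ with $n\geq 6$;
\item[(ii)] $G_2(q)$, ${}^3D_4(q)$, $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ or $E_8(q)$;
\item[(iii)] ${}^2F_4(q)$, or the Tits group ${}^2F_4(2)'$.
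\end{enumerate}
The natural module for $G$ is not algebraic.
\end{thma}

The statement in \cite{craven} includes one more family, the groups ${}^2G_2(q)$. The argument given for them restricts to ${}^2G_2(3)$, and then requires a certain subgroup of order $9$ to be transitive on nine points. That subgroup has three orbits. The step cannot be repaired, because its conclusion is false.

\begin{thma}\label{thm:ree}
The $7$-dimensional natural module for ${}^2G_2(3)$ is algebraic.
\end{thma}

For ${}^2G_2(q)$ with $q\geq 27$ we neither prove nor disprove the assertion of \cite{craven}, and we know of no valid proof of it. Every other case of the original theorem is contained in Theorem \ref{thm:main}.

The proof in \cite{craven} begins with a $3$-dimensional module for $C_p\times C_p$, which is shown to be non-algebraic using Jennings's theorem and a result from \cite{cravenAR} on Heller translates. The exceptional groups are then taken in turn, using subgroup tables, the linkage principle, the classification of modules for the Klein four-group and, for the Tits group, a computer. We keep Craven's idea of restricting to $\SL_3$, but need none of these tools. Instead we find two vectors in the $n$th tensor power whose images in a certain quotient have ratio $\pm t^n$, for an indeterminate $t$. A finite list of modules cannot supply such ratios for all $n$.

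This criterion is proved in Section \ref{sec:prelim}. We apply it to the classical groups in Section \ref{sec:classical} and to the exceptional groups in Section \ref{sec:exceptional}, which finishes Theorem \ref{thm:main}. Section \ref{sec:ree}, which is independent of these arguments, proves Theorem \ref{thm:ree}. All modules are finite dimensional.

\section{Preliminaries and a Criterion}\label{sec:prelim}

A module is algebraic exactly when only finitely many indecomposable modules, up to isomorphism, occur as summands of its tensor powers. Summands, duals, restrictions and inductions of algebraic modules are algebraic. For these facts see \cite[Section II.5]{feit}. Extending the field embeds one Green ring in another, so it has no effect on whether a module is algebraic.

\begin{prop}\label{prop:criterion}
Let $E=\langle g,h\rangle$ be a finite abelian $p$-group, write $x=g-1$ and $y=h-1$, and let $M$ be a $kE$-module. Suppose that there are a vector $u\in M$ and a $k$-linear map $f:M\to k[t]$ such that
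\begin{enumerate}
\item[(i)] the vectors $v=xu$ and $w=yu$ are fixed by $E$;
\item[(ii)] $f(xm)+tf(ym)=0$ for all $m\in M$, and $f(v)\neq 0$.
\end{enumerate}
Then $M$ is not algebraic.
\end{prop}

\begin{proof}
Let $K=k(t)$ and $\theta=x+ty\in KE$. For a $kE$-module $N$, write $N_K=N\otimes_kK$ and $\overline N=N_K/\theta N_K$. We claim that, for all $n\geq 1$,
\begin{equation}\label{eq:ratio}
v^{\otimes n}=(-t)^n\,w^{\otimes n}\neq 0\quad\text{in }\overline{M^{\otimes n}}.
\end{equation}
If $a$ and $b$ are $E$-fixed tensors then $\theta(a\otimes u\otimes b)=a\otimes(v+tw)\otimes b$. We may therefore replace $v$ by $-tw$ one factor at a time, and this gives the equality.

For the non-vanishing, put $\tau=tg^{-1}h\in KE$. Given $N$, define $F:M\otimes_kN_K\to N_K$ by $F(m\otimes a)=f(m)(\tau)\,a$, where the polynomial $f(m)$ is evaluated at $\tau$. We have
\[\theta(m\otimes a)=xm\otimes ga+ym\otimes\tau ga+m\otimes\theta a.\]
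By (ii), the images under $F$ of the first two terms cancel. Hence $F\theta=\theta F$, and $F$ induces a map $\overline{M\otimes N}\to\overline N$ taking $v\otimes a$ to $f(v)(\tau)\,a$. Since $\tau-t$ is nilpotent and $f(v)\neq0$, the element $f(v)(\tau)$ is a unit of $KE$. So if $a$ is non-zero in $\overline N$ then $v\otimes a$ is non-zero in $\overline{M\otimes N}$. Induction, starting from $N=k$, proves (\ref{eq:ratio}).

Now suppose that every $M^{\otimes n}$ is a direct sum of copies of $N_1,\dots,N_r$, and fix a $K$-basis of each $\overline{N_i}$. The coordinates of the images of all vectors of $N_1,\dots,N_r$ lie in a finite-dimensional $k$-subspace of $k(t)$. Hence there is an integer $d$ such that the non-zero ones have degree between $-d$ and $d$. (The degree of a rational function is that of its numerator minus that of its denominator.) Projecting (\ref{eq:ratio}) onto a suitable summand gives $a,b\in N_i$ with $a=(-t)^nb\neq0$ in $\overline{N_i}$. Thus $n\leq 2d$ for every $n$, which is absurd.
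\end{proof}

The operator $\theta$ is the one used to define the generic Jordan type of a module. The second paragraph of the proof is an elementary instance of its compatibility with tensor products, studied by Friedlander, Pevtsova and Suslin \cite{fps}, and the use of degrees was suggested by the vector bundles of Benson and Pevtsova \cite{bp}. As a first application we recover Craven's $3$-dimensional example.

\begin{cor}\label{cor:three}
Let $E=\langle g,h\rangle$ be as above, and let $N$ have a basis $u,v,w$ such that $gu=u+v$, $hu=u+w$, and $E$ fixes $v$ and $w$. Neither $N$ nor its dual is algebraic.
\end{cor}

\begin{proof}
Take $f(u)=0$, $f(v)=t$ and $f(w)=-1$.
\end{proof}

\section{The Classical Groups}\label{sec:classical}

\begin{prop}
If $G$ is as in Theorem \ref{thm:main}(i), then its natural module $M$ is not algebraic.
\end{prop}

\begin{proof}
The natural module for $\SL_3(p)$ is not algebraic, by Corollary \ref{cor:three} applied to two elementary matrices. It is therefore enough to find a subgroup $\SL_3(p)$ of $G$ for which this module is a summand of $M$. For $\SL_n(q)$ take a diagonal block. In the other cases the form on $M$ has Witt index at least $3$, so $M=(A\oplus A')\perp B$, where $A$ and $A'$ are totally singular $3$-spaces paired by the form. Let $\SL_3(p)$ act naturally on $A$, dually on $A'$ and trivially on $B$. It preserves the form, and lies in $G$ because it is perfect.
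\end{proof}

\section{The Exceptional Groups}\label{sec:exceptional}

Let $k$ be algebraically closed, and write $G=\mathbf G^\sigma$, with $\mathbf G$ a simply connected algebraic group and $\sigma$ a Steinberg endomorphism. The natural module $M$ is the restriction to $G$ of the simple $\mathbf G$-module in the table below. Its non-zero weights have multiplicity one.
\[
\begin{array}{c|cccccc}
\mathbf G&G_2&F_4&D_4&E_6&E_7&E_8\\\hline
\dim M&7\ (6\text{ if }p=2)&26\ (25\text{ if }p=3)&8&27&56&248\\
\text{non-zero weights}&\text{short roots}&\text{short roots}&\text{minuscule}&\text{minuscule}&\text{minuscule}&\text{roots}
\end{array}
\]
In every case, if $\gamma$ is a long root and $\nu\neq\pm\gamma$ is a weight of $M$, then
\begin{equation}\label{eq:small}
\langle\nu,\gamma^\vee\rangle\in\{-1,0,1\}.
\end{equation}
This lets us treat seven of the families together, in all characteristics.

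\begin{prop}
If $G$ is as in Theorem \ref{thm:main}(ii), then $M$ is not algebraic.
\end{prop}

\begin{proof}
Let $\alpha$ be the highest root and $\beta$ the unique simple root not orthogonal to it. They are long roots at an angle of $60^\circ$, and generate a subsystem $\Psi$ of type $A_2$. Both are fixed by all symmetries of the Dynkin diagram, so their root subgroups contain non-trivial elements $g$ and $h$ of $G$. These commute, as $\alpha+\beta$ is not a root.

Choose a weight $\mu\notin\Psi$ of $M$ with $\langle\mu,\alpha^\vee\rangle=1$. The highest weight will do except in type $E_8$, where we take any root at $60^\circ$ to $\alpha$ other than $\beta$ and $\alpha-\beta$. Let $N$ be the sum of the weight spaces of $M$ with weights in $\mu+\Z\Psi$. It is a summand of $M$ for the group $\SL_3$ associated with $\Psi$.

The weights of $\SL_3$ that satisfy (\ref{eq:small}) for all $\gamma\in\Psi$ are $0$, the weights of the natural module, and the weights of its dual. These three sets lie in different cosets of the root lattice. So $\mu$ restricts to a weight of one of the two $3$-dimensional modules, and in particular $\mu+\Z\Psi$ contains neither $0$ nor a root in $\Psi$. It follows that all weights of $N$ restrict to weights of this same module, each with multiplicity one, and hence that $N$ is this module.

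As $\alpha$ and $\beta$ are at $60^\circ$, the elements $g$ and $h$ act on $N$ as elementary matrices whose off-diagonal entries share a row or a column. Corollary \ref{cor:three} now applies.
\end{proof}

For the large Ree groups we apply Proposition \ref{prop:criterion} directly.

\begin{prop}
If $G$ is as in Theorem \ref{thm:main}(iii), then $M$ is not algebraic.
\end{prop}

\begin{proof}
Here $p=2$. Write $abcd$ for the root $a\alpha_1+b\alpha_2+c\alpha_3+d\alpha_4$ of $F_4$, with $\alpha_1$ and $\alpha_2$ long. The short roots
\[\ep_1=1221,\qquad\ep_2=1121,\qquad\ep_3=0121,\qquad\ep_4=0001\]
are pairwise orthogonal, so the roots are $\pm\ep_i$, $\pm\ep_i\pm\ep_j$ and $\frac12(\pm\ep_1\pm\ep_2\pm\ep_3\pm\ep_4)$. The subgroup ${}^2F_4(2)$ of ${}^2F_4(q)$ is the centralizer in $F_4(2)$ of the automorphism that swaps $x_\gamma(1)$ and $x_{\bar\gamma}(1)$, where the short root $\gamma=abcd$ is paired with the long root $\bar\gamma=(d,c,2b,2a)$ \cite[Sections 12.3 and 13.4]{carter}. Thus $\bar\ep_1=\ep_2+\ep_3$ and $\bar\ep_2=\ep_1+\ep_4$. Put
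\[g=x_{\ep_1}(1)\,x_{\ep_2+\ep_3}(1),\qquad h=x_{\ep_2}(1)\,x_{\ep_1+\ep_4}(1).\]
The four factors commute: the only two of these roots whose sum is a root are $\ep_1$ and $\ep_2$, and their structure constant is $\pm2$. So $g$ and $h$ are commuting involutions in ${}^2F_4(2)$. Like all involutions of that group, they lie in the Tits group \cite{atlas}.

The module $M$ is the ideal of the Lie algebra spanned by the Chevalley elements $e_\gamma$ and $h_\gamma$ with $\gamma$ short. Write $e_{\pm i}$ for $e_{\pm\ep_i}$. The zero weight space has basis $z,z'$, where $z=h_{\ep_1}=\dots=h_{\ep_4}$ and $z'=h_{(\ep_1+\ep_2+\ep_3+\ep_4)/2}$. By Chevalley's formulae \cite[Chapter 4]{carter}, read modulo $2$,
\begin{align*}
x_{\ep_i}(1)&:\quad e_{-i}\mapsto e_{-i}+z+e_i,\qquad z'\mapsto z'+e_i,\\
x_{\ep_i+\ep_j}(1)&:\quad e_{-i}\mapsto e_{-i}+e_j,\qquad e_{-j}\mapsto e_{-j}+e_i,
\end{align*}
and each of these elements fixes the rest of the ten vectors $e_{\pm1},\dots,e_{\pm4},z,z'$. Let $N$ be the span of these ten vectors. It is a summand of $M$ for $\langle g,h\rangle$, with the other sixteen root vectors spanning a complement. Both $g$ and $h$ fix $e_1,\dots,e_4$ and $z$, and the remaining action is as follows.
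\[
\begin{array}{c|ccccc}
m&e_{-1}&e_{-2}&e_{-3}&e_{-4}&z'\\\hline
(g-1)m&z+e_1&e_3&e_2&0&e_1\\
(h-1)m&e_4&z+e_2&0&e_1&e_2
\end{array}
\]
Take $u=e_{-2}$, so that $v=e_3$ and $w=z+e_2$ are fixed. Set $f(e_3)=t^2$, $f(z)=t$, $f(e_4)=1$, and let $f$ vanish on the other seven basis vectors. Then $f((g-1)m)+tf((h-1)m)$ is $t+t$ in the first column, $t^2+t^2$ in the second, and $0$ in the others. By Proposition \ref{prop:criterion}, $N$ is not algebraic, so neither is $M$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The Group ${}^2G_2(3)$}\label{sec:ree}

In this section $k=\F_3$ and $G={}^2G_2(3)\cong\SL_2(8)\rtimes C_3$. The simple modules for $G$ have dimensions $1$, $7$ and $27$ \cite{abc}. Let $M$ be the heart of the permutation module on the nine points of the projective line, that is, the vectors with sum zero modulo the constant vectors. It has dimension $7$ and a non-trivial composition factor, so it is the natural module. The dot product gives it a non-degenerate invariant symmetric form.

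Label the points by $\Z/9\Z$, so that a Sylow $3$-subgroup $P$ consists of the maps $n\mapsto an+b$ with $a\in\{1,4,7\}$. The elements of $P$ of order dividing $3$ form a subgroup $E$ of order $9$, generated by $g:n\mapsto n+3$ and $h:n\mapsto 4n$. This is the subgroup taken to be transitive in \cite[Section 5]{craven}; its orbits are the three residue classes modulo $3$. Write $Z=\langle g\rangle$, and let $J$ be the indecomposable $kZ$-module of dimension $2$. As $3\nmid\dim M$, we have $M\otimes M=k\oplus X$ for some module $X$.

\begin{lem}\label{lem:support}
The restriction of $M$ to $Z$ is $J\oplus J\oplus kZ$. The variety of $X$, as a $kP$-module, is contained in that of $k[P/Z]$.
\end{lem}

\begin{proof}
On the orbit of $E$ labelled by $i\in\F_3$, the element $h$ acts as $g^i$. Filter the permutation module by the powers of $g-1$, and identify each layer with the functions on $\F_3$. These have basis $1,\xi,\xi^2$, where $\xi$ is the identity function and $\xi^3=\xi$. The induced layers of $M$ are $\langle1,\xi\rangle$, all functions, and functions modulo constants. From this, $g-1$ has rank $4$ on $M$ and its square has rank $1$, which gives the first statement.

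For $\lambda,\mu\in\bar k$, the element $\theta=\lambda(g-1)+\mu(h-1)$ induces the operator $\theta_1$ that maps each layer to the next by multiplication by $\lambda+\mu\xi$. From the first layer to the third, $\theta_1^2$ is given by
\[1\mapsto2\lambda\mu\,\xi+\mu^2\xi^2,\qquad\xi\mapsto(\lambda^2+\mu^2)\,\xi+2\lambda\mu\,\xi^2,\]
with determinant $-\mu^4$. Suppose that $\mu\neq0$. Then $\theta_1$ has Jordan blocks of sizes $3,3,1$, so $\theta_1\otimes1+1\otimes\theta_1$ has sixteen blocks of size $3$. This is the operator induced by $\theta$ on the layers of $M\otimes M$. Hence $\theta^2$ has rank at least $16$ on the $48$-dimensional module $X$, and $\theta$ acts freely on $X$.

The rank variety of $X$ for $E$ therefore lies in the line $\mu=0$, which belongs to $Z$. Since $E$ contains every elementary abelian subgroup of $P$, the second statement follows from the theorems of Quillen and Avrunin--Scott \cite[Chapter 5]{benson}.
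\end{proof}

We shall compare $M$ with the natural module $V$ for the algebraic group $\SL_2$ over $k$, and then use Steinberg modules and Frobenius twists, as in the treatment of $\SL_2(q)$ in \cite[Section 3]{craven}. Write $\mathcal T$ for the category of tilting modules for $\SL_2$, $\St_r=L(3^r-1)$ for the $r$th Steinberg module, and $T^{[r]}$ for the $r$th Frobenius twist of $T$. We quote four results.
\begin{enumerate}
\item[(a)] The category $\mathcal T$ is the additive idempotent completion of the Temperley--Lieb category with loop value $-2$ \cite{ostrik,stwz}. Thus, let $W$ be an object of an idempotent-complete additive $k$-linear monoidal category, with a non-degenerate pairing whose composite with its coevaluation is $-2$. There is a $k$-linear monoidal functor from $\mathcal T$, unique up to isomorphism, taking $V$ and its alternating form to $W$ and its pairing.
\item[(b)] The bounded homotopy category of $\mathcal T$ is equivalent, by the canonical functor, to the bounded derived category of $\SL_2$-modules (see \cite[Section 1]{gruber}).
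\item[(c)] If $T$ is tilting then so is $\St_r\otimes T^{[r]}$ \cite{donkin}.
\item[(d)] Let $Y$ and $Y'$ be modules for a $p$-group over an algebraically closed field. If the variety of $Y$ is contained in that of $Y'$, then $Y$ lies in the thick subcategory of the stable category generated by $Y'$ \cite{bcr}.
\end{enumerate}
Since $\dim M=7=-2$ in $k$, (a) gives a monoidal functor $\Phi$ from $\mathcal T$ to $kP$-modules with $\Phi(V)=M$ and $\Phi(L(2))=X$. By (b) we may apply $\Phi$ to any $\SL_2$-module: replace the module by a bounded complex of tilting modules, apply $\Phi$ to each term, and view the result in the stable category of $kP$. This extension of $\Phi$ still preserves tensor products. Put $W_r=\Phi(V^{[r]})$.

\begin{lem}\label{lem:bound}
For all $n\in\Z$ and $r\geq0$, the Tate cohomology group $\hat H^n(Z,W_r)$ has dimension $2$.
\end{lem}

\begin{proof}
We work in the stable category of $kZ$. By Lemma \ref{lem:support}, $M\cong J\otimes V'$ for a $2$-dimensional vector space $V'$. The alternating form $\omega:J\otimes J\to k$ is a stable isomorphism, so the form on $M$ is $\omega\otimes B$ for a non-degenerate form $B$ on $V'$. Since the form on $M$ is symmetric, $B$ is alternating, and we may identify $(V',B)$ with $V$ and its form.

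The coevaluation belonging to $\omega$ is $\omega^{-1}$, because $-2=1$ in $k$. Hence $\omega$ makes $T\mapsto T^+\oplus(J\otimes T^-)$ into a monoidal functor, where $T^\pm$ are the eigenspaces of $-1\in\SL_2$, regarded as vector spaces. By the uniqueness in (a), this functor is isomorphic to $\Phi$ followed by restriction to $Z$.

Represent $V^{[r]}$ by a complex $C$ of tilting modules on which $-1\in\SL_2$ acts as $-1$. Each $\hat H^n(Z,J)$ is $1$-dimensional, so applying $\hat H^n(Z,\Phi(-))$ to the terms of $C$ returns $C$ as a complex of vector spaces. Its cohomology is $2$-dimensional and lies in degree $0$. The hypercohomology spectral sequence therefore collapses, and gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ree}]
Consider the $kP$-modules $Y$ for which $\dim\hat H^n(P,Y\otimes W_r)$ is bounded independently of $n$ and $r$. They form a thick subcategory, which contains $k[P/Z]$ by Lemma \ref{lem:bound} and Shapiro's lemma. The same holds over $\bar k$, so this subcategory contains $X$, by Lemma \ref{lem:support} and (d).

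A $kP$-module $Y$ without free summands has socle $\hat H^0(P,Y)$, and so has dimension at most $|P|\dim\hat H^0(P,Y)$. The projective-free parts of the $X\otimes W_r$ thus have bounded dimension. Since $k$ is finite, there are $r<s$ such that $X\otimes W_r$ and $X\otimes W_s$ are stably isomorphic. Tensoring with $\Phi(\St_{s-1}^{[1]})$, and using $\St_s=L(2)\otimes\St_{s-1}^{[1]}$, we obtain a stable isomorphism
\[\Phi(\St_s\otimes V^{[r]})\cong\Phi(\St_s\otimes V^{[s]}).\]
The modules $\St_s\otimes V^{[r]}=\St_r\otimes(\St_{s-r}\otimes V)^{[r]}$ and $\St_s\otimes V^{[s]}$ are tilting by (c), and have different characters. They are therefore given by different integer polynomials in $V$ in the split Grothendieck ring of $\mathcal T$. If $\pi\neq0$ is the difference of these polynomials, then $\pi(M)$ is an integer multiple of $kP$ in the Green ring of $P$. Hence $(M-7)\,\pi(M)=0$, and the restriction of $M$ to $P$ is algebraic. As $P$ is a Sylow subgroup, $M$ is a summand of the module induced from this restriction, so $M$ is algebraic.
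\end{proof}

\end{document}
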